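\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\TT{\mathcal T}
\newcommand\MM{\mathcal M}
\newcommand\BB{\mathcal B}
\newcommand\RR{\mathcal R}
\newcommand\val{\operatorname{val}}
\newcommand\init{\operatorname{in}}
\newcommand\Flat{\operatorname{Flat}}

\title{Tropical varieties and tropical models for the two-state\\ general Markov model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pachter and Sturmfels conjectured that the tropical variety and the
positive tropical variety of the two-state general Markov model on a
binary tree are described by rank conditions on flattenings. We settle
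this conjecture. The description of the positive tropical variety is
correct for every binary tree, and for no other tree. The description
of the tropical variety is correct only for binary trees with at most
four leaves, and no equations of bounded degree can repair it: every
tropical basis has degree at least exponential in the number of leaves.
We also determine the image of the min-plus parameterization for an
arbitrary tree, by adding submodularity to the rank conditions.
\end{abstract}

\section{Introduction}

In a Markov model of evolution on a tree, the states at the leaves are
observed and the ancestral states are hidden. Two computations are
basic to the use of such a model. The probability of an observation is
a sum over all ancestral histories, while the most probable explanation
of it is found by maximizing over them. After taking negative
logarithms, the second computation is the first one carried out in
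min-plus, or \emph{tropical}, arithmetic. Pachter and Sturmfels
\cite{PS} developed this observation into a geometric theory of
inference, and posed the problem of describing the tropicalization of a
graphical model.

\smallskip

Three polyhedral sets are attached to a model in that theory. The
\emph{tropical model} consists of the tables of optimal scores that
arise from some choice of parameters. It lies in the \emph{positive
tropical variety}, which records the possible orders of magnitude of
positive solutions to the equations of the model. This in turn lies in
the \emph{tropical variety}, which does the same for complex solutions.

For the general Markov model with two states, the equations are known.
They are generated by $3\times3$ minors of matrices, called
flattenings, obtained by splitting the leaves into two groups. This was
Conjecture 13 of \cite{PS}, proved by Allman and Rhodes \cite{AR}; the
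extension to non-binary trees follows from work of Draisma and Kuttler
\cite{DK09} and of Raicu \cite{Rai}. Conjecture 14 of \cite{PS} is its
tropical companion. It makes three assertions for a binary tree:
\begin{enumerate}
\item[(a)] every positive point in the image of the parameterization
comes from positive parameters;
\item[(b)] the tropical variety consists of the tables whose edge
flattenings have tropical rank at most 2;
\item[(c)] the positive tropical variety consists of the tables whose
edge flattenings have Barvinok rank at most 2.
\end{enumerate}
That (a) fails is implicit in the semialgebraic descriptions of the
model found since \cite{ZS,ARSZ}. For four leaves, (b) and (c) concern a
single matrix, and hold by results of Develin, Santos, and Sturmfels
\cite{DSS} and of \cite{PS,Ard}; see also \cite{BLS}. We know of no
earlier result deciding either one for a larger tree.

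\medskip

Our first main result, Theorem \ref{thm:pos}, proves (c) for all binary
trees. Theorem \ref{thm:var} shows that (b), in contrast, fails for
every tree with five or more leaves.

For an example, take the 5-taxon tree whose internal edges give the
splits $12|345$ and $123|45$, and the $2\times2\times2\times2\times2$
table whose flattening along $12|345$ is
\begin{equation}\label{eq:example}
\begin{pmatrix}
1&0&0&0&1&0&0&0\\
0&1&0&0&0&1&0&0\\
0&0&1&0&0&0&1&0\\
0&0&0&1&0&0&0&0
\end{pmatrix}.
\end{equation}
Each of the two flattenings is the matrix of orders of a rank 2 matrix
of power series. No one tensor of power series serves for both,
however. Its constant terms would give two projective transformations
of a line that agree at three points and differ at a fourth.

One might hope to correct (b) by adding a few more types of equations
to the minors. Theorem \ref{thm:degree} shows that this is impossible.
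For every tree with $n\ge24$ leaves, every tropical basis of the ideal
contains a polynomial of degree greater than
$2^{\lfloor n/12\rfloor-1}$, although the ideal is generated by cubics.
Joswig and Schr\"oter \cite{JS} have studied the degrees of tropical
bases for general ideals. In the case of star trees, our bound shows
that the theorem of \cite{DK14}, that tensors of bounded border rank
are defined in bounded degree, has no analog for tropical bases even in
rank 2.

\smallskip

Because (a) fails, (c) does not identify the tropical model, which is
the set of most direct interest for inference. We do this in Theorem
\ref{thm:model}: a table is in the tropical model exactly when it
satisfies the rank conditions and is submodular for some labeling of
the states at the leaves. The closest earlier result is that of Allman,
Rhodes, Sturmfels, and Zwiernik \cite{ARSZ}, who characterize the
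ordinary model on a star tree by flattening ranks and
log-supermodularity.

\medskip

Sections \ref{sec:var} and \ref{sec:param} define the sets we study and
give a second parameterization of the variety. In Section
\ref{sec:flat} we introduce flattenings and state the theorems. Section
\ref{sec:alg} shows how to factor a table along an edge, with factors
taken from the table itself, and Section \ref{sec:star} treats star
trees. The theorems are proved in the last three sections.

Although the conjecture concerns binary trees, we allow vertices of any
valency greater than two. The description of the tropical model holds
in this generality. For the positive tropical variety, the binary
assumption turns out to be necessary.

\section{Phylogenetic varieties and their tropicalizations}\label{sec:var}

Throughout, $T$ is an $n$-taxon tree: its leaves are labeled
$1,\dots,n$, with $n\ge3$, and its internal vertices have valency at
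least 3. It is \emph{binary} if they all have valency 3, and a
\emph{star tree} if there is only one of them. A \emph{branch} at an
internal vertex $v$ is the set of leaves in one component of
$T\setminus\{v\}$. By a \emph{tensor} we mean a function from
$\{0,1\}^n$ to a field. A real-valued function that is to be handled
with min-plus arithmetic is called a \emph{table}.

Orient the edges arbitrarily, and assign a $2\times2$ matrix $M_e$ to
each edge $e=(u,v)$. The general Markov model is parameterized by the
map $f_T$ sending these matrices to the tensor
\begin{equation}\label{eq:f}
P(\sigma)=\sum_h\prod_{e=(u,v)}M_e(h_u,h_v),
\end{equation}
where $h$ ranges over the assignments of states $0,1$ to the vertices
that agree with $\sigma$ at the leaves. As in \cite{PS}, no conditions
are placed on row sums. Let $V(T)$ be the closure of the image of $f_T$
over $\C$, and $I_T$ its prime ideal. Taking identity matrices on the
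internal edges shows that $V(T)$ contains all sums of two rank one
tensors. Similarly, $V(T)\subseteq V(\widetilde T)$ if $T$ is obtained
from $\widetilde T$ by contracting internal edges.

The \emph{tropical model} $\MM(T)$ is the set of tables
\begin{equation}\label{eq:g}
q(\sigma)=\min_h\sum_{e=(u,v)}w_e(h_u,h_v),
\end{equation}
where the $w_e$ are real $2\times2$ matrices. The trees of \cite{PS}
have an additional bivalent root. This changes nothing, since the two
matrices at the root enter only through their product, and every
complex, positive, or min-plus $2\times2$ matrix is a product of two
matrices of the same kind.

\smallskip

Given a table $q$, assign weight $q(\sigma)$ to the variable
$p_\sigma$, and let $\init_q(\phi)$ be the sum of the terms of least
weight in a polynomial $\phi$. These initial forms, for $\phi\in I_T$,
generate an ideal $\init_q(I_T)$. The \emph{tropical variety} $\TT(T)$
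is the set of $q$ for which this ideal contains no monomial. The
\emph{positive tropical variety} $\TT^+(T)$ is the set of $q$ for which
it contains no non-zero polynomial with only positive coefficients
\cite{SW}. By Theorem 2 of \cite{PS},
$$\MM(T)\subseteq\TT^+(T)\subseteq\TT(T).$$
A finite subset of $I_T$ is a \emph{tropical basis} if, for every
$q\notin\TT(T)$, it contains some $\phi$ for which $\init_q(\phi)$ is a
single term.

Let $K=\C((t^{\R}))$ be the field of generalized power series with real
exponents, and $\val$ its valuation. Call an element of $K$
\emph{positive} if its leading coefficient is a positive real number.
The fundamental theorem of tropical geometry \cite[\S3.2]{MS} states
that $\TT(T)$ is the set of tables $\val(P)$, where $P$ is a $K$-point
of $V(T)$ with no zero entry. We use it through the following lemma, in
which $\mathbf 1_Z$ is the indicator function of
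$Z\subseteq\{0,1\}^n$.

\begin{lem}\label{lem:lift}
\begin{enumerate}
\item[(i)] If $P$ is a $K$-point of $V(T)$ with positive entries, then
$\val(P)\in\TT^+(T)$.
\item[(ii)] If $\mathbf 1_Z\in\TT(T)$, then some complex tensor in
$V(T)$ has its zero entries exactly at the positions in $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), let $q=\val(P)$. Since $\phi(P)=0$ for $\phi\in I_T$, each
$\init_q(\phi)$ vanishes at the tensor of leading coefficients of $P$.
That tensor is positive, so $\init_q(I_T)$ contains no non-zero
polynomial with only positive coefficients. For (ii), choose a
$K$-point with valuation $\mathbf 1_Z$ and take the constant terms of
its entries.
\end{proof}

\section{A parameterization by tensors at vertices}\label{sec:param}

Assertion (a) is easily seen to fail. The tensor
$P(\sigma)=2+(-1)^{\sigma_1+\dots+\sigma_n}$ is positive, and as a sum
of two real rank one tensors it comes from real parameters. If
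$\sigma_3,\dots,\sigma_n$ are fixed, the remaining $2\times2$ matrix
has determinant $8$ or $-8$ according to the parity of their sum. For
positive parameters, on the other hand, this matrix is a product of the
$M_e$, or their transposes, along the path from leaf 1 to leaf 2, with
positive diagonal matrices between them. The sign of its determinant
then does not depend on $\sigma_3,\dots,\sigma_n$.

To reach all positive points of $V(T)$ we need a different map.

\begin{defn}
Let $T$ be binary. To each internal vertex $v$ assign a
$2\times2\times2$ tensor $C_v$, with one index for each of the edges
$e_1,e_2,e_3$ at $v$. Let $\psi_T$ send these tensors to
$$P(\sigma)=\sum_b\prod_vC_v(b_{e_1},b_{e_2},b_{e_3}),$$
where $b$ ranges over the assignments of states to edges that give
state $\sigma_i$ to the edge at leaf $i$.
\end{defn}

The next fact is also central to the determination of $I_T$ in
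\cite{AR}.

\begin{lem}\label{lem:psi}
Every polynomial in $I_T$ vanishes on the image of $\psi_T$, over $\C$
and over $K$.
\end{lem}

\begin{proof}
A generic complex $2\times2\times2$ tensor is a sum of two rank one
tensors, so generically
$C_v(b_1,b_2,b_3)=\sum_{h=0}^1\prod_{j=1}^3A_{v,e_j}(h,b_j)$ for some
matrices $A_{v,e}$. Summing over $b$ gives an expression of the form
(\ref{eq:f}), with $M_e=A_{u,e}A_{v,e}^T$ on an internal edge
$e=(u,v)$. Thus $\phi\circ\psi_T$ is the zero polynomial for all
$\phi\in I_T$.
\end{proof}

\section{Flattenings and tropical ranks}\label{sec:flat}

A \emph{split} $A|B$ is a partition of the leaves into two non-empty
sets. The \emph{flattening} $\Flat_{A|B}(q)$ of a table or tensor $q$
is the matrix with entries $q(\alpha,\beta)$, where
$\alpha\in\{0,1\}^A$ and $\beta\in\{0,1\}^B$. The split and its
flattening are \emph{compatible} with $T$ if $A$ is a union of branches
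at one internal vertex. For a binary tree, the compatible splits are
just those given by deleting an edge. Conditioning on the state at the
vertex in (\ref{eq:f}) shows that compatible flattenings of points of
$V(T)$ have rank at most 2.

A real square matrix $X$ is \emph{tropically singular} if the minimum
of $\sum_iX(i,\pi(i))$ over permutations $\pi$ is attained at least
twice. A real matrix has \emph{tropical rank at most 2} if all its
$3\times3$ submatrices are tropically singular. It has \emph{Barvinok
rank at most 2} if it can be written as
$$X(i,j)=\min_{h\in\{0,1\}}\bigl(F(i,h)+G(h,j)\bigr)$$
with $F$ and $G$ real. The second property implies the first, and holds
whenever $X$ has at most two distinct rows or at most two distinct
columns. Both are preserved by selecting rows and columns, with
repetitions allowed, and by adding a constant to a row or column.

We need two known results on the ideal of $3\times3$ minors of a matrix
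of indeterminates. Its tropical variety is the set of matrices of
tropical rank at most 2 \cite[\S6]{DSS}, and its positive tropical
variety is the set of matrices of Barvinok rank at most 2
\cite[\S3]{PS}, \cite{Ard}, \cite[\S5.1]{BLS}.

\smallskip

Let $\RR(T)$ be the set of tables whose compatible flattenings all have
tropical rank at most 2, and $\BB(T)$ the set for which they all have
Barvinok rank at most 2. As $I_T$ contains the $3\times3$ minors of
each compatible flattening, the results just quoted give
\begin{equation}\label{eq:incl}
\TT(T)\subseteq\RR(T),\qquad\TT^+(T)\subseteq\BB(T).
\end{equation}
Assertions (b) and (c) say that these are equalities for binary $T$.

\begin{thm}\label{thm:pos}
$\TT^+(T)=\BB(T)$ if and only if $T$ is binary.
\end{thm}

\begin{thm}\label{thm:var}
$\TT(T)=\RR(T)$ if and only if $T$ is binary and $n\le4$.
\end{thm}

\begin{thm}\label{thm:degree}
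For any $n$-taxon tree $T$ with $n\ge24$, every tropical basis of $I_T$
contains a polynomial of degree greater than
$2^{\lfloor n/12\rfloor-1}$.
\end{thm}

Theorem \ref{thm:pos} is proved in Section \ref{sec:pos}, and the other
two in Section \ref{sec:trop}.

To describe the tropical model, recall that $q$ is \emph{submodular} if
$$q(\sigma\vee\tau)+q(\sigma\wedge\tau)\le q(\sigma)+q(\tau)$$
for all $\sigma,\tau$, where $\vee$ and $\wedge$ are the coordinatewise
maximum and minimum. A \emph{switching} of $q$ is a table obtained by
interchanging the two states at each leaf in some set. Switching
preserves $\MM(T)$, $\RR(T)$, and $\BB(T)$. In Section \ref{sec:model}
we prove the following.

\begin{thm}\label{thm:model}
For any tree $T$, a table $q$ lies in $\MM(T)$ if and only if
$q\in\RR(T)$ and some switching of $q$ is submodular.
\end{thm}

\section{Products of tables, tensors, and trees}\label{sec:alg}

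Let $e$ be an internal edge of $T$, with split $A|B$. Cutting $e$ at
its midpoint gives trees $T'$ and $T''$, each with fewer than $n$
leaves. The leaves of $T'$ are those of $A$ together with one new leaf,
and similarly for $T''$ and $B$. If $T$ is binary, so are both pieces.
For tensors $P',P''$ and tables $q',q''$ on these trees, put
\begin{align*}
(P'*P'')(\alpha,\beta)&=\sum_{h=0}^1P'(\alpha,h)P''(h,\beta),\\
(q'\odot q'')(\alpha,\beta)&=\min_{h\in\{0,1\}}
\bigl(q'(\alpha,h)+q''(h,\beta)\bigr).
\end{align*}
The first product, and the technique of factoring along an edge to
argue by induction on the tree, are from \cite{AR}.

\begin{lem}\label{lem:prod}
\begin{enumerate}
\item[(i)] If $T$ is binary, then
$\psi_T(C',C'')=\psi_{T'}(C')*\psi_{T''}(C'')$.
\item[(ii)] If $q'\in\MM(T')$ and $q''\in\MM(T'')$, then
$q'\odot q''\in\MM(T)$.
\item[(iii)] If $P'$ and $P''$ have positive entries in $K$, then so
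does $P'*P''$, and $\val(P'*P'')=\val(P')\odot\val(P'')$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), sum over the state of $e$ last. For (ii), assign to $e$ the
min-plus product of the matrices on its two halves. For (iii), note
that leading terms of positive elements cannot cancel.
\end{proof}

If $\Flat_{A|B}(q)$ has Barvinok rank at most 2, then by definition
$q=q'\odot q''$ for some $q'$ and $q''$. For an induction we need the
factors to inherit the conditions that $q$ satisfies along other
splits. Over a field one arranges this with one-sided inverses of the
factors, which are not available in min-plus arithmetic. We use instead
factors made of entries of $q$.

\begin{defn}
Positions $(i_0,j_0)$ and $(i_1,j_1)$, not necessarily distinct, are
\emph{anchors} for a real matrix $X$ if, for all $i$ and $j$,
\begin{equation}\label{eq:anchor}
X(i,j)=\min_{h\in\{0,1\}}\bigl(X(i,j_h)+X(i_h,j)-X(i_h,j_h)\bigr).
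\end{equation}
\end{defn}

The following is a two-sided form of the fact that the columns of a
matrix of Barvinok rank 2 lie on the tropical segment between two of
them \cite[\S6]{DSS}.

\begin{lem}\label{lem:anchor}
Every matrix of Barvinok rank at most 2 has anchors.
\end{lem}

\begin{proof}
The validity of (\ref{eq:anchor}) is not affected by adding constants
to rows and columns. Subtracting $F(i,0)+G(0,j)$, we may therefore
assume that $X(i,j)=\min(0,x_i+y_j)$. Let $i_0,j_0$ maximize $x_i,y_j$,
and let $i_1,j_1$ minimize them.

For either $h$, the numbers $x_i+y_{j_h}$ and $x_{i_h}+y_j$ lie between
$x_i+y_j$ and $x_{i_h}+y_{j_h}$, and the two pairs have the same sum.
Since $s\mapsto\min(0,s)$ is concave,
$$X(i,j)+X(i_h,j_h)\le X(i,j_h)+X(i_h,j).$$
If $x_i+y_j\ge0$, then for $h=0$ all four numbers are non-negative, and
equality holds. If $x_i+y_j\le0$, then for $h=1$ all four are
non-positive, and again equality holds.
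\end{proof}

\begin{lem}\label{lem:factor}
Suppose $(\alpha_0,\beta_0)$ and $(\alpha_1,\beta_1)$ are anchors for
$\Flat_{A|B}(q)$, and set
$$q'(\alpha,h)=q(\alpha,\beta_h),\qquad
q''(h,\beta)=q(\alpha_h,\beta)-q(\alpha_h,\beta_h).$$
Then $q=q'\odot q''$. If $q\in\BB(T)$, then $q'\in\BB(T')$ and
$q''\in\BB(T'')$. The same holds with $\RR$ in place of $\BB$.
\end{lem}

\begin{proof}
The first claim restates (\ref{eq:anchor}). Given a split compatible
with $T'$, replacing the new leaf by the set $B$ gives a split
compatible with $T$, at the same vertex. The flattening of $q'$ is
obtained from the corresponding flattening of $q$ by selecting the rows
or columns in which the state on $B$ is $\beta_0$ or $\beta_1$. The
same applies to $q''$, except that a function of the state at the new
leaf is then subtracted. This only adds constants to rows or to
columns.
\end{proof}

\section{Tables on star trees}\label{sec:star}

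A star tree has no internal edge along which to factor, so it needs a
direct argument. Write $\mathbf 0$ and $\mathbf 1$ for the constant
assignments of states to any set of leaves, and $\mathbf h$ for the one
with value $h$. For a submodular table these provide anchors.

\begin{lem}\label{lem:corner}
If $q$ is submodular and $\Flat_{A|B}(q)$ has tropical rank at most 2,
then $(\mathbf0,\mathbf0)$ and $(\mathbf1,\mathbf1)$ are anchors for
it.
\end{lem}

\begin{proof}
Fix $\alpha$ and $\beta$, and let $X$ be the $3\times3$ matrix formed
from the rows $\mathbf0,\alpha,\mathbf1$ and the columns
$\mathbf0,\beta,\mathbf1$, in this order. It is tropically singular.
Submodularity gives
\begin{equation}\label{eq:monge}
X(i,j)+X(i',j')\le X(i,j')+X(i',j)\qquad(i<i',\ j<j').
\end{equation}
In particular,
\begin{equation}\label{eq:corner}
q(\alpha,\beta)\le q(\alpha,\mathbf h)+q(\mathbf h,\beta)
-q(\mathbf h,\mathbf h)\qquad(h=0,1).
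\end{equation}

By (\ref{eq:monge}), exchanging two adjacent values of a permutation
that are out of order does not increase its weight. Any permutation
other than the identity can be brought to the identity by such
exchanges, passing last through an adjacent transposition. The identity
therefore has minimal weight, and since some other permutation does
too, so does an adjacent transposition. This is equality in
(\ref{eq:corner}) for $h=0$ or for $h=1$.
\end{proof}

\begin{prop}\label{prop:star}
Suppose $q$ is submodular and all of its flattenings have tropical rank
at most 2. Let $\mathbf h^{i\to s}$ be the assignment with state $s$ at
leaf $i$ and state $h$ elsewhere. Then
\begin{equation}\label{eq:star}
q(\sigma)=\min_{h\in\{0,1\}}\Bigl(q(\mathbf h)+\sum_{i=1}^n
\bigl(q(\mathbf h^{i\to\sigma_i})-q(\mathbf h)\bigr)\Bigr).
\end{equation}
In particular, $q$ is in the tropical model of the star tree.
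\end{prop}

\begin{proof}
Fix $\sigma$, and let $N=\{1,\dots,n\}$. For $A\subseteq N$, let
$\sigma^h_A$ agree with $\sigma$ on $A$ and equal $h$ elsewhere. Put
$$F_h(A)=q(\sigma^h_A)-q(\mathbf h),\qquad
d_h(A)=F_h(A)+F_h(N\setminus A)-F_h(N).$$
The map $A\mapsto\sigma_A^h$ takes union and intersection to $\vee$ and
$\wedge$, in one order or the other. Thus $F_h$ is a submodular set
function with $F_h(\emptyset)=0$. It follows that
$F_h(N)\le\sum_iF_h(\{i\})$, which gives the inequality $\le$ in
(\ref{eq:star}).

The function $d_h$ is non-negative, submodular, and invariant under
complementation. Its zero set $\mathcal S_h$ contains $\emptyset$, and
is therefore closed under complement, union, and intersection. Hence
$\mathcal S_h$ is a subgroup of the group of all subsets of $N$ under
symmetric difference. By Lemma \ref{lem:corner}, every subset lies in
$\mathcal S_0$ or $\mathcal S_1$. As no group is a union of two proper
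subgroups, $d_h$ is identically zero for some $h$.

For this $h$ and any $i\notin A$, submodularity gives
$$F_h(\{i\})\ge F_h(A\cup\{i\})-F_h(A)\ge
F_h(N)-F_h(N\setminus\{i\})=F_h(\{i\}).$$
Adding the leaves one at a time yields $F_h(N)=\sum_iF_h(\{i\})$, so
equality holds in (\ref{eq:star}). Finally, (\ref{eq:star}) has the
form (\ref{eq:g}) once $q(\mathbf h)$ is absorbed into the matrix on
one edge.
\end{proof}

We will also need a particular equation for the 4-leaf star tree.

\begin{lem}\label{lem:quintic}
There is a real polynomial $\phi$ in the entries of a
$2\times2\times2\times2$ tensor that vanishes on all sums of two rank
one tensors, and that becomes
$$p_{0100}\bigl(p_{1000}\,p_{0011}\,p_{0101}\,p_{0110}
+p_{1111}\,p_{0100}\,p_{0010}\,p_{0001}\bigr)$$
when $p_{0000}$ and $p_{0111}$ are set to zero.
\end{lem}

\begin{proof}
Let $X_{ijk}=p_{0ijk}$ and $Y_{ijk}=p_{1ijk}$, and let $X_0,X_1$ be the
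$2\times2$ slices of $X$ in its first index. Write
$\det(rX_0+sX_1)=ar^2+brs+cs^2$, and let $Q$ be the $2\times2\times2$
tensor with slices
$$Q_0=bX_0-2aX_1,\qquad Q_1=2cX_0-bX_1.$$
This is the classical cubic covariant of $X$. Define
$$\phi=-\frac12\det\begin{pmatrix}
X_{000}&X_{111}&X_{100}\\
Y_{000}&Y_{111}&Y_{100}\\
Q_{000}&Q_{111}&Q_{100}\end{pmatrix}.$$

For a generic sum of two rank one tensors, $X=x\otimes U+y\otimes W$
with $U,W$ matrices of rank one, and $Y$ is a linear combination of
these two summands. With $\gamma=\det(U+W)$ we find
$$a=\gamma x_0y_0,\qquad b=\gamma(x_0y_1+x_1y_0),\qquad
c=\gamma x_1y_1,$$
and so $Q=\gamma(x_0y_1-x_1y_0)(x\otimes U-y\otimes W)$. Thus $X,Y,Q$
are linearly dependent, and $\phi$ vanishes.

If $X_{000}=X_{111}=0$, then $a=-X_{001}X_{010}$ and
$c=-X_{101}X_{110}$. Hence $Q_{000}=2X_{100}X_{010}X_{001}$ and
$Q_{111}=-2X_{011}X_{101}X_{110}$. Expanding along the first row gives
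the stated polynomial.
\end{proof}

\section{The tropical model: arbitrary $T$}\label{sec:model}

The necessity of submodularity in Theorem \ref{thm:model} is the
tropical form of the log-supermodularity of two-state Markov processes
on trees \cite{SF,ARSZ}. Sufficiency follows by combining the last two
sections.

\begin{proof}[Proof of Theorem \ref{thm:model}]
Suppose $q$ is given by (\ref{eq:g}). Minimizing over the state at an
internal vertex last shows that $q\in\BB(T)\subseteq\RR(T)$.

A real $2\times2$ matrix either is submodular, or becomes so when the
two values of one index are interchanged. Choose a root, and work
outward from it, interchanging the states at the far end of an edge
whenever this is needed to make $w_e$ submodular. The effect on $q$ is
a switching. Now $E(h)=\sum_ew_e(h_u,h_v)$ is submodular. If $h$ and
$h'$ attain the minimum in (\ref{eq:g}) for $\sigma$ and $\tau$, then
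$$q(\sigma)+q(\tau)=E(h)+E(h')\ge E(h\vee h')+E(h\wedge h')
\ge q(\sigma\vee\tau)+q(\sigma\wedge\tau).$$

\smallskip

For the converse, we may assume that $q\in\RR(T)$ is itself submodular.
We use induction on the number of internal edges. If there are none,
every split is compatible with $T$, and Proposition \ref{prop:star}
applies.

Otherwise, cut an internal edge with split $A|B$. By Lemmas
\ref{lem:corner} and \ref{lem:factor}, $q=q'\odot q''$, where
$$q'(\alpha,h)=q(\alpha,\mathbf h),\qquad
q''(h,\beta)=q(\mathbf h,\beta)-q(\mathbf h,\mathbf h),$$
and $q'\in\RR(T')$, $q''\in\RR(T'')$. The table $q'$ is the restriction
of $q$ to a sublattice, and $q''$ is such a restriction minus a
function of one coordinate. Both are therefore submodular. By induction
they lie in $\MM(T')$ and $\MM(T'')$, and Lemma \ref{lem:prod}(ii)
gives $q\in\MM(T)$.
\end{proof}

\begin{rem}
The parity table, with $q(\sigma)\in\{0,1\}$ congruent to
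$\sum_i\sigma_i$ modulo 2, has only two distinct rows in each
flattening. No switching of it is submodular, since the sign of
$q(00\tau)+q(11\tau)-q(01\tau)-q(10\tau)$ depends on $\tau$. Theorems
\ref{thm:pos} and \ref{thm:model} thus show that
$\MM(T)\ne\TT^+(T)$ for every binary tree.
\end{rem}

\section{The positive tropical variety: binary $T$}\label{sec:pos}

For binary trees the induction ends at 3-leaf trees, on which $\psi_T$
is the identity map and there is no condition to check. At a vertex of
higher valency, Lemma \ref{lem:quintic} gives an obstruction.

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Let $T$ be binary and $q\in\BB(T)$. We claim that $q=\val(P)$ for some
tensor $P$ over $K$ that has positive entries and lies in the image of
$\psi_T$.

For $n=3$, take $P(\sigma)=t^{q(\sigma)}$. For $n>3$, cut an internal
edge. By Lemmas \ref{lem:anchor} and \ref{lem:factor}, $q=q'\odot q''$
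with $q'\in\BB(T')$ and $q''\in\BB(T'')$. By induction, $q'$ and $q''$
are the valuations of positive tensors $P'$ and $P''$ in the images of
$\psi_{T'}$ and $\psi_{T''}$. Parts (i) and (iii) of Lemma
\ref{lem:prod} show that $P=P'*P''$ is as claimed.

By Lemmas \ref{lem:psi} and \ref{lem:lift}(i), $q\in\TT^+(T)$. Together
with (\ref{eq:incl}), this proves $\TT^+(T)=\BB(T)$.

\smallskip

Now suppose $T$ has a vertex of valency at least 4. Number the leaves
so that $1,2,3,4$ lie in different branches at that vertex. Fixing all
other leaves in state 0 turns any tensor (\ref{eq:f}) into a sum of two
rank one tensors. The polynomial $\phi$ of Lemma \ref{lem:quintic},
written in the entries of this slice, therefore belongs to $I_T$.

Let $q(\sigma)=1$ if $\sigma_1\sigma_2\sigma_3\sigma_4$ is $0000$ or
$0111$, and $q(\sigma)=0$ otherwise. Then $\init_q(\phi)$ is the
polynomial displayed in Lemma \ref{lem:quintic}. Its coefficients are
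positive, so $q\notin\TT^+(T)$.

Every flattening of $q$ is obtained by repeating rows and columns of a
matrix with two entries equal to 1 and the others 0. If the two entries
share a row or column, this matrix has at most two distinct rows or
columns. Otherwise, say they are at $(i_0,j_0)$ and $(i_1,j_1)$. The
matrix is then
$$\min\bigl(\delta_{i,i_0}+\delta_{j,j_1},\
\delta_{i,i_1}+\delta_{j,j_0}\bigr).$$
In both cases its Barvinok rank is at most 2, so $q\in\BB(T)$.
\end{proof}

The same induction, in ordinary arithmetic, shows that assertion (a)
becomes true when $f_T$ is replaced by $\psi_T$. The step for a single
matrix is classical \cite{CR}.

\begin{prop}
If $T$ is binary, every positive real point $P$ of $V(T)$ is the image
under $\psi_T$ of positive real tensors.
\end{prop}

\begin{proof}
We prove this for all positive $P$ whose edge flattenings have rank at
most 2. The case $n=3$ is trivial. For $n>3$, cut an internal edge, and
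let $X$ be the flattening of $P$ along it.

We first write $X=FG$, where $F$ has two positive columns in the column
space of $X$, and $G$ has two positive rows in its row space. If $X$
has rank 1, use a repeated column and a repeated row, suitably scaled.
If $X$ has rank 2, the positive vectors in its column space form an
open convex cone in a plane. Take as the columns of $F$ two vectors in
this cone lying just beyond the two extreme columns of $X$. Then $G$ is
positive, and is obtained from $X$ by applying a left inverse of $F$.

Regard $F$ and $G$ as tensors $P'$ and $P''$ on $T'$ and $T''$. Each
edge flattening of either is an edge flattening of $P$ multiplied by a
matrix, and so has rank at most 2. Induction and Lemma
\ref{lem:prod}(i) complete the proof.
\end{proof}

\section{The tropical variety and tropical bases}\label{sec:trop}

By Lemma \ref{lem:lift}(ii), a table $\mathbf 1_Z$ lies outside
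$\TT(T)$ if no point of $V(T)$ has the zero pattern $Z$. Zero patterns
that cannot be realized were used in this way for matrices of higher
rank in \cite{DSS}. We begin with two lemmas.

\begin{lem}\label{lem:sparse}
A non-negative matrix $X$ with at most one positive entry in each
column, or at most one in each row, has tropical rank at most 2.
\end{lem}

\begin{proof}
Consider the case of columns. Choose distinct non-zero complex numbers
$x_i$. Put $y_j=x_i+t^{X(i,j)}$ if $X(i,j)>0$, and $y_j=0$ if column
$j$ is zero. The matrix $(x_i-y_j)$ over $K$ has rank at most 2 and
valuation $X$. Its $3\times3$ minors vanish, so the least valuation
among the terms of each is attained at least twice.
\end{proof}

\begin{lem}\label{lem:core}
Let $L$ and $R$ be disjoint branches of $T$, possibly at different
vertices. Write an assignment of states as $(x,s,y)$, with $x$ on $L$,
$y$ on $R$, and $s$ on the remaining leaves. For any complex
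$P\in V(T)$ there are vectors $u_x,v_y\in\C^2$ and $2\times2$ matrices
$N_s$ such that
$$P(x,s,y)=u_x^TN_sv_y.$$
\end{lem}

\begin{proof}
The flattenings that separate $L$, and $R$, from the other leaves have
rank at most 2. Thus the columns of all the matrices $P(\cdot,s,\cdot)$
lie in one 2-dimensional space, and their rows lie in another. Express
these matrices in bases of the two spaces.
\end{proof}

Note that if two non-zero rows of some $P(\cdot,s,\cdot)$ have
different zero patterns, then the corresponding vectors $u_x$ are
linearly independent. The same holds for columns and the $v_y$.

\begin{proof}[Proof of Theorem \ref{thm:var}]
For $n=3$, $I_T=0$ and both sets are $\R^8$. For a binary tree with
$n=4$, Lemma \ref{lem:psi} shows that $V(T)$ is the variety of
$4\times4$ matrices of rank at most 2, and equality is the result of
\cite{DSS} quoted in Section \ref{sec:flat}.

\smallskip

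Next let $T$ be binary with $n\ge5$. Choose two disjoint branches $L$
and $R$ of two leaves each, and a leaf $c$ outside both. Number the
states on $L$, and those on $R$, from 1 to 4. Let $Z$ consist of the
assignments with
$$x=y\ \text{ and }\ \sigma_c=0,\qquad\text{or}\qquad
x=y\le3\ \text{ and }\ \sigma_c=1.$$
For $n=5$, $\mathbf 1_Z$ is the table (\ref{eq:example}).

An internal edge divides neither $L$ nor $R$. If it separates them, the
states on the side containing $c$ determine at most one state of the
opposite branch for which the entry is 1. The flattening is then a
matrix as in Lemma \ref{lem:sparse}, with rows and columns repeated.
Every other edge flattening has at most two distinct rows or columns.
Thus $\mathbf 1_Z\in\RR(T)$.

Suppose $P\in V(T)$ has zero pattern $Z$. Fix the states outside
$L\cup R\cup\{c\}$, and let $N_0,N_1$ be the matrices of Lemma
\ref{lem:core} for the two states of $c$. The pattern for $\sigma_c=0$
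shows that the $u_x$ are pairwise independent, as are the $v_y$. It
follows that $u_x\otimes v_x$, for $x=1,2,3$, are linearly independent
in $\C^2\otimes\C^2$. Indeed, applying a non-zero functional that kills
$u_3$ to a relation among them gives a relation between $v_1$ and
$v_2$, so the first two coefficients vanish, and then so does the
third. The non-zero bilinear forms $N_0$ and $N_1$ both vanish on these
three tensors, and so are proportional. But only $N_0$ vanishes on
$u_4\otimes v_4$. This contradiction shows
$\mathbf 1_Z\notin\TT(T)$.

\smallskip

Finally, suppose $T$ is not binary, and choose leaves $1,2,3,4$ and
$\phi\in I_T$ as in the proof of Theorem \ref{thm:pos}. Let
$q(\sigma)=1$ if $\sigma_1\sigma_2\sigma_3\sigma_4$ is $0000$, $0111$,
or $1000$, and $q(\sigma)=0$ otherwise. By Lemma \ref{lem:quintic},
$\init_q(\phi)$ is the monomial $p_{1111}p_{0100}^2p_{0010}p_{0001}$,
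so $q\notin\TT(T)$. The three words have distinct restrictions to each
of $\{1,2\}$, $\{1,3\}$, and $\{1,4\}$. Lemma \ref{lem:sparse}
therefore applies, after removing repetitions, to any split with two of
the four leaves on each side. All other flattenings have at most two
distinct rows or columns. Hence $q\in\RR(T)$.
\end{proof}

For large trees we use large branches in place of $L$ and $R$.

\begin{lem}\label{lem:branches}
A binary tree with $n\ge4$ leaves has disjoint branches $L$ and $R$,
each with at least $n/6$ leaves, such that at least two leaves lie
outside $L\cup R$.
\end{lem}

\begin{proof}
Take an internal vertex at which no branch has more than $n/2$ leaves.
The edge leading to its largest branch has at least $n/3$ leaves on
each side, and is internal since $n/3>1$. Each side is the union of two
branches at an endpoint of this edge. Take a largest one from each
side.
\end{proof}

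The dimension of $\TT(T)$ equals that of $V(T)$ \cite[\S3.3]{MS}, which
is at most $4(2n-3)$ by a count of parameters. The set proposed in (b)
is eventually far larger.

\begin{prop}
If $T$ is binary and $n\ge4$, then $\dim\RR(T)\ge2^{n/6}$.
\end{prop}

\begin{proof}
Take $L,R$ as in Lemma \ref{lem:branches}, and match
$k=\lceil n/6\rceil$ leaves of $L$ with $k$ leaves of $R$. Let $Z$
consist of the $2^k$ assignments in which matched leaves agree and all
other leaves have state 0. Every edge has all of $L$ or all of $R$ on
one side, and an element of $Z$ is determined by its states on that
side. By Lemma \ref{lem:sparse}, every non-negative table supported on
$Z$ lies in $\RR(T)$.
\end{proof}

To bound the degree of a tropical basis, we encode in a zero pattern a
group that does not act faithfully on the projective line, although all
of its proper quotients do.

\begin{proof}[Proof of Theorem \ref{thm:degree}]
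Let $m=\lfloor n/12\rfloor\ge2$. By Bertrand's postulate there is a
prime $\ell$, necessarily odd, with $2^{m-1}<\ell\le2^m$. Let
$G=(\mathbb Z/\ell)^2$, with basis $\epsilon_1,\epsilon_2$.

Resolve $T$ to a binary tree $\widetilde T$, and let $L,R$ be branches
of $\widetilde T$ as in Lemma \ref{lem:branches}. Each has at least
$2m$ leaves. Assign an element $g_i\in G$ to each leaf, as follows. On
$2m$ leaves of $L$ use the elements $2^j\epsilon_1$ and
$2^j\epsilon_2$, for $0\le j<m$, and do the same on $R$. On two leaves
outside $L\cup R$ use $\epsilon_1$ and $\epsilon_2$. Use 0 everywhere
else. Put
$$g(\sigma)=\sum_{i=1}^n\sigma_ig_i,\qquad
Z=\{\sigma\mid g(\sigma)=0\},\qquad q=\mathbf 1_Z.$$

\smallskip

We first show that $q\notin\TT(T)$. Otherwise some complex
$P\in V(T)\subseteq V(\widetilde T)$ has zero pattern $Z$. For each
$x\in G$ choose states on $L$ contributing $x$ to the sum $g$, and for
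each $y\in G$ choose states on $R$ contributing $-y$. This is possible
since $\ell\le2^m$. For each $s\in\{0,\epsilon_1,\epsilon_2\}$ choose
states on the remaining leaves contributing $s$. Lemma \ref{lem:core},
applied to $\widetilde T$, gives vectors and matrices with
$$u_x^TN_sv_y=0\quad\text{if and only if}\quad y=x+s.$$
From this pattern, the $u_x$ are non-zero, the $v_y$ represent $\ell^2$
distinct points of $\mathbb P^1$, and each $N_s$ is invertible. The
non-zero vectors $N_0v_x$ and $N_sv_{x+s}$ are both annihilated by
$u_x^T$, and so are proportional. Thus $N_s^{-1}N_0$ maps the point
$[v_x]$ to $[v_{x+s}]$ for all $x$.

A projective transformation is determined by its values at three
points. The transformations obtained for $s=\epsilon_1,\epsilon_2$
therefore generate a subgroup of $PGL(2,\C)$ isomorphic to $G$. There
is no such subgroup. The first generator has order $\ell$, and so has
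exactly two fixed points. The second commutes with it and has odd
order, so it fixes both of them. The subgroup then embeds in $\C^*$,
whose finite subgroups are cyclic.

\smallskip

It follows that any tropical basis contains a polynomial $\phi$ for
which $\init_q(\phi)$ is a single term, say
$c\,p_{\tau_1}\cdots p_{\tau_D}$. Suppose $D\le\ell$. The group $G$ has
$\ell+1$ subgroups of order $\ell$, and each non-zero element lies in
just one of them. So one of these subgroups contains none of the
non-zero elements among $g(\tau_1),\dots,g(\tau_D)$. Let
$\chi:G\to\C^*$ be a character with this subgroup as its kernel, and
define a tensor over $K$ by
$$P(\sigma)=\chi(g(\sigma))+(t-1)=\prod_{i=1}^n\chi(g_i)^{\sigma_i}+(t-1).$$
This is a sum of two rank one tensors, so $\phi(P)=0$.

Now $\val(P(\sigma))$ is 1 if $g(\sigma)\in\ker\chi$, and 0 otherwise.
Hence $\val(P)\ge q$ in every coordinate, with equality at
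$\tau_1,\dots,\tau_D$. In passing from the weights $q$ to the weights
$\val(P)$, the term $c\,p_{\tau_1}\cdots p_{\tau_D}$ keeps its weight,
and no other term loses weight. It remains the unique term of least
weight, so $\phi(P)\ne0$. This contradiction shows that
$\deg\phi\ge D>\ell>2^{m-1}$.
\end{proof}

\begin{rem}
A star tree can be resolved to a caterpillar, in which $L$ and $R$ may
be taken to have $\lfloor(n-2)/2\rfloor$ leaves each. For $n\ge10$, the
same proof then shows that every tropical basis for the variety of
$2\times\cdots\times2$ tensors of border rank at most 2 contains a
polynomial of degree greater than $2^{\lfloor(n-2)/4\rfloor-1}$.
\end{rem}

\end{document}
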